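\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThm}{Theorem~\ref{thm::main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Flow}{\mathbf{Flow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\revcomp}{revcomp}
\newcommand{\defn}[1]{{\color{blue}\emph{#1}}}

\title[On a recurrence for $f$-vectors of flow polytopes]
{On a recurrence for the $f$-vectors of flow polytopes\\ for the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
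The flow polytopes of the complete graph with non-negative netflow include
the Chan--Robbins--Yuen polytope and the Tesler polytope. Dugan (2024)
expressed their $f$-polynomials as alternating sums over compositions. We give
a short, self-contained proof of this formula. Forgetting the flow out of the
last non-sink vertex is a projection whose fibers are simplices. This yields a
two-term recurrence, and expanding the recurrence produces the formula term by
term.
\end{abstract}

\maketitle

\section{Introduction}

The Chan--Robbins--Yuen polytope $CRY_n$ consists of all ways of sending one
unit of flow from the first vertex of the transitively directed complete graph
$K_{n+1}$ to the last. It was introduced as a face of the Birkhoff polytope
\cite{CRY}, and it is best known for its normalized volume, a product of
consecutive Catalan numbers. That evaluation is due to Zeilberger
\cite{Zeilberger}; see the recent preprint \cite{Shyntas} for a combinatorial
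proof.

Supplying $a_i\geq 0$ units at the $i$th vertex, for $1\leq i\leq n$, gives the
more general polytope $\Flow_n(\ba)$, so that $CRY_n=\Flow_n(1,0,\ldots,0)$.
M\'esz\'aros--Morales--Rhoades \cite{MMR} indexed its faces by certain
tableaux. They showed that when every $a_i$ is positive it has the face lattice
of a product of simplices, and M\'esz\'aros--Simpson--Wellner \cite{MSW}
extended this to graphs built from partitions. Zero entries make the count
harder, because a vertex with no supply carries flow on some faces and none on
others.

Dugan \cite{Dugan} determined the $f$-vector for all non-negative $\ba$,
refining and generalizing an enumeration of subgraphs of $K_{n+1}$ by
Andresen--Kjeldsen \cite{AK}. The purpose of this note is to give a simpler
proof of that result. To state it, let $f^{(n)}(\ba;x)=\sum_F x^{\dim F}$,
summed over all faces of $\Flow_n(\ba)$, with the empty face contributing
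$1/x$. Read $\ba$ backwards and cut after each nonzero entry; the lengths of
the pieces form a composition $\revcomp(\ba)$. Write $\beta\succeq\alpha$ if
the composition $\beta$ refines $\alpha$, and $\ell(\beta)$ for its number of
parts. Finally, put $\pi_m(x):=\prod_{i=1}^m((x+1)^i-1)$ and $0^0:=1$.

\begin{MainThm}[{Dugan \cite[Thm.~3.14]{Dugan}}]
Let $\ba=(a_1,\ldots,a_n)$ be non-negative with $a_1>0$, and let
$\alpha=\revcomp(\ba)$. Then
\[
f^{(n)}(\ba;x)=\frac1x+\frac1{x^n}\sum_{\beta\succeq\alpha}
(-1)^{n-\ell(\beta)}\,\pi_{\ell(\beta)}(x)
\prod_{i=1}^{\ell(\beta)}\bigl((x+1)^i-(x+1)\bigr)^{\beta_i-1}.
\]
\end{MainThm}

The assumption $a_1>0$ is also part of the definition of $\revcomp$ in
\cite{Dugan}. It costs nothing, since vertices that precede the first positive
entry carry no flow and can be deleted. We have corrected a misprint in the
overall sign of the sum; see Remark~\ref{rem::sign}.

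The only earlier proof we know of is the one in \cite{Dugan}. It passes from
faces to subgraphs by a theorem of Hille \cite{Hille}, counts the subgraphs that
use every vertex by inclusion--exclusion, and sums these counts over all
choices of unused vertices. The outcome is a double sum over two different
posets of compositions. This is reduced to the formula above by a multivariate
identity \cite[Lem.~3.15]{Dugan}, which is proved in an appendix by induction
and coefficient extraction.

Our proof needs none of these steps. We allow the graph to have several sinks
and turn its vertices into sinks one at a time. Each step contributes one of
two factors (Lemma~\ref{lem::recurrence}), and the composition $\beta$ records
which were chosen. The only fact we quote is that the nonempty faces of a
polytope are the nonempty sets obtained by turning some of its defining
inequalities into equalities.

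Section~\ref{sect::background} fixes notation. Section~\ref{sect::main}
contains the recurrence and the proof of Theorem~\ref{thm::main}, and
Section~\ref{sect::CRY} treats the case of $CRY_n$. In
Section~\ref{sect::final} we relate the ingredients of the proof to earlier
work.

\section{Background}\label{sect::background}

Throughout, we abbreviate
\[
q:=x+1,\qquad [k]_q:=1+q+\cdots+q^{k-1}=\frac{q^k-1}{x}.
\]

\subsection{Compositions}

For a composition $\beta$ of $n$, let
$D(\beta):=\{\beta_1,\ \beta_1+\beta_2,\ \ldots,\ n\}$ be its set of partial
sums. The map $D$ is a bijection from the compositions of $n$ to the subsets of
$\{1,\ldots,n\}$ containing $n$, and $\beta\succeq\alpha$ means that
$D(\beta)\supseteq D(\alpha)$. In these terms, for $a_1>0$ the
\defn{reverse composition} $\alpha=\revcomp(\ba)$ is given by
\begin{equation}\label{eq::revcomp}
D(\alpha)=\{s \mid 1\leq s\leq n,\ a_{n+1-s}>0\}.
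\end{equation}
For instance, $\revcomp(1,0,1,1,0,0)=(3,1,2)$.

\subsection{Flow Polytopes}

\begin{Def}
Let $n\geq0$, $k\geq1$ and $\ba\in\RR_{\geq0}^n$. Take vertices
$v_1,\ldots,v_{n+k}$, with an edge from $v_i$ to $v_j$ whenever $i\leq n$ and
$i<j$. The last $k$ vertices are the \defn{sinks}. Let $P_k(\ba)$ be the
polytope of all non-negative edge weights $(y_{ij})$ such that
\begin{equation}\label{eq::conservation}
\sum_{j>i}y_{ij}=a_i+\sum_{h<i}y_{hi}\qquad\text{for } 1\leq i\leq n.
\end{equation}
No condition is imposed at the sinks. We set $g_k(\ba):=\sum_F x^{\dim F}$,
summed over the \emph{nonempty} faces of $P_k(\ba)$.
\end{Def}

For $k=1$ the graph is $K_{n+1}$, and $P_1(\ba)$ is the flow polytope
$\Flow_n(\ba)$; the sink receives $a_1+\cdots+a_n$ automatically. For $n=0$
there are no edges and the polytope is a point. Hence
\begin{equation}\label{eq::ends}
f^{(n)}(\ba;x)=\frac1x+g_1(\ba),\qquad g_k(\varnothing)=1.
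\end{equation}

\subsection{Faces of Flow Polytopes}

Let $P=\{y\in\RR^E\mid y\geq0,\ Ay=b\}$ be a polytope, such as $P_k(\ba)$.
Group the points of $P$ by their support, that is, their set of nonzero
coordinates. A \defn{cell} of $P$ is a nonempty class
$C_S=\{y\in P\mid\supp(y)=S\}$. It is an open subset of the affine space
$L_S=\{y\mid Ay=b,\ \supp(y)\subseteq S\}$, so $\dim C_S=\dim L_S$. The
following fact is standard.

\begin{Lem}\label{lem::cells}
There is a dimension-preserving bijection between the cells of $P$ and its
nonempty faces.
\end{Lem}

\begin{proof}
The nonempty faces are the nonempty sets $P\cap L_S$
\cite[Sect.~8.3]{Schrijver}. Given such a face, we may take $S$ to be the union
of the supports of its points. Averaging finitely many of these points then
shows that $C_S\neq\varnothing$. Conversely, if $C_S\neq\varnothing$, then $S$
is the union of the supports of the points of $P\cap L_S$. Thus
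$C_S\mapsto P\cap L_S$ is a bijection. It preserves dimension because
$C_S\subseteq P\cap L_S\subseteq L_S$.
\end{proof}

\section{$f$-polynomials of $\Flow_n(\ba)$}\label{sect::main}

\subsection{A recurrence}

\begin{Lem}\label{lem::recurrence}
Let $n,k\geq1$, let $\ba\in\RR^n_{\geq0}$, and put $\ba'=(a_1,\ldots,a_{n-1})$.
Then
\begin{equation}\label{eq::recurrence}
g_k(\ba)=
\begin{cases}
[k]_q\,g_{k+1}(\ba') & \text{if } a_n>0,\\[2pt]
[k]_q\,g_{k+1}(\ba')-\bigl([k]_q-1\bigr)\,g_k(\ba') & \text{if } a_n=0.
\end{cases}
\end{equation}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem::cells} we may count cells in place of faces. Write a point
of $P_k(\ba)$ as $(y,z)$, where $z\in\RR^k_{\geq0}$ is the flow on the $k$
edges leaving $v_n$ and $y$ is the flow on all other edges. The equations
\eqref{eq::conservation} for $i<n$ say that $y\in P_{k+1}(\ba')$, with $v_n$
serving as an extra sink. The equation for $i=n$ says that
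\[
z_1+\cdots+z_k=t(y),\qquad\text{where } t(y):=a_n+\sum_{h<n}y_{hn}.
\]
A cell of $P_k(\ba)$ is therefore specified by the cell $C$ of $P_{k+1}(\ba')$
containing $y$, together with the support $J$ of $z$. Whether $t(y)$ vanishes
depends only on the support of $y$, so there are two cases for $C$.

\begin{enumerate}
\item[(i)] \emph{$t>0$ on $C$.} Then $J$ can be any nonempty subset of
$\{1,\ldots,k\}$. The resulting cell projects linearly onto $C$, and each fiber
is an open simplex of dimension $|J|-1$, so the cell has dimension
$\dim C+|J|-1$. Together these cells contribute
\[
x^{\dim C}\sum_{J\neq\varnothing}x^{|J|-1}=[k]_q\,x^{\dim C}.
\]
\item[(ii)] \emph{$t=0$ on $C$.} Then $z=0$, and the single cell $C\times\{0\}$
contributes $x^{\dim C}$.
\end{enumerate}

If $a_n>0$, every $C$ is of type (i), and we obtain $[k]_q\,g_{k+1}(\ba')$. If
$a_n=0$, the cells of type (ii) are those on which the sink $v_n$ receives no
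flow. Deleting that sink identifies them with the cells of $P_k(\ba')$. Hence
\[
g_k(\ba)=[k]_q\bigl(g_{k+1}(\ba')-g_k(\ba')\bigr)+g_k(\ba').\qedhere
\]
\end{proof}

\begin{Ex}
The lemma gives $g_k(1)=[k]_q$, and then
\[
g_k(1,0)=[k]_q[k+1]_q-([k]_q-1)[k]_q=[k]_q(1+q^k)=[2k]_q.
\]
For $CRY_4$ we find
\[
g_1(1,0,0,0)=g_2(1,0,0)=[2]_q[6]_q-q\,[4]_q
=8+26x+45x^2+45x^3+26x^4+8x^5+x^6,
\]
in agreement with \cite[Table~1]{Dugan}.
\end{Ex}

\subsection{The formula as a sum over compositions}

It remains to expand the recurrence. We restate the theorem with $q=x+1$.

\begin{Thm}\label{thm::main}
Let $\ba=(a_1,\ldots,a_n)$ be non-negative with $a_1>0$, and let
$\alpha=\revcomp(\ba)$. Then
\begin{equation}\label{eq::main}
f^{(n)}(\ba;x)=\frac1x+\frac1{x^n}\sum_{\beta\succeq\alpha}
(-1)^{n-\ell(\beta)}\,\pi_{\ell(\beta)}(x)
\prod_{i=1}^{\ell(\beta)}(q^i-q)^{\beta_i-1}.
\end{equation}
\end{Thm}

\begin{proof}
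Apply Lemma~\ref{lem::recurrence} $n$ times, starting from $g_1(\ba)$ and
ending at terms $g_k(\varnothing)=1$. Step $s$ removes the entry $a_{n+1-s}$.
If the current index is $k$, the step either
\begin{itemize}
\item \emph{raises} the index to $k+1$, with factor $[k]_q=(q^k-1)/x$; or
\item \emph{keeps} the index, with factor $1-[k]_q=(q-q^k)/x$. This is allowed
exactly when $a_{n+1-s}=0$.
\end{itemize}
A term of the expansion is determined by its set of raising steps. By
\eqref{eq::revcomp}, this can be any subset of $\{1,\ldots,n\}$ containing
$D(\alpha)$, that is, any set $D(\beta)$ with $\beta\succeq\alpha$. In the term
belonging to $\beta$, the index $i$ is kept $\beta_i-1$ times and then raised,
for $i=1,\ldots,\ell(\beta)$ in turn. Therefore
\begin{equation}\label{eq::expanded}
g_1(\ba)=\frac1{x^n}\sum_{\beta\succeq\alpha}\ \prod_{i=1}^{\ell(\beta)}
(q^i-1)(q-q^i)^{\beta_i-1}.
\end{equation}
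Since $\prod_i(q^i-1)=\pi_{\ell(\beta)}(x)$ and
$\sum_i(\beta_i-1)=n-\ell(\beta)$, adding $1/x$ as in \eqref{eq::ends} gives
\eqref{eq::main}.
\end{proof}

\begin{remark}\label{rem::sign}
The arXiv version of \cite{Dugan} prints the sign as
$(-1)^{\ell(\alpha)-\ell(\beta)}$, where we have
$(-1)^{n-\ell(\beta)}$. This multiplies the entire sum by
$(-1)^{n-\ell(\alpha)}$. If $\ba$ has an even number of zeros, the two
statements are identical. Otherwise the printed one gives the negatives of the
numbers of nonempty faces. For the segment $\Flow_2(1,0)$, for example, it
gives $1/x-2-x$, while \eqref{eq::main} gives $1/x+2+x$. The formulas for
$CRY_n$ in \cite{Dugan}, recovered below, carry the sign used here.
\end{remark}

\section{$f$-polynomials and generating functions for $CRY_n$}\label{sect::CRY}

Write $f^{(n)}(x)$ for the $f$-polynomial of $CRY_n$, and $h_m$ for the
complete homogeneous symmetric polynomial of degree $m$.

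\begin{Cor}[{\cite[Cors.~4.2 and 4.5]{Dugan}}]
For $n\geq2$,
\[
f^{(n)}(x)=\frac1x+\frac1{x^n}\sum_{m=0}^{n-2}(-q)^m\,\pi_{n-m}(x)\,
h_m(q-1,q^2-1,\ldots,q^{n-m-1}-1).
\]
Moreover, as formal power series in $u$,
\[
\sum_{n\geq1}\Bigl(f^{(n)}(x)-\frac1x\Bigr)u^n
=\sum_{\ell\geq1}\ \prod_{i=1}^{\ell}\frac{(q^i-1)\,u}{x+(q^i-q)\,u}.
\]
\end{Cor}

\begin{proof}
Here $\alpha=(n)$, so \eqref{eq::expanded} runs over all compositions of $n$.
For those with $n-m$ parts, the exponents $\beta_i-1$ are arbitrary
non-negative integers with sum $m$. The products $\prod_i(q-q^i)^{\beta_i-1}$
thus add up to
\[
h_m(0,q-q^2,\ldots,q-q^{n-m})=(-q)^m\,h_m(q-1,\ldots,q^{n-m-1}-1).
\]
This vanishes when $m=n-1\geq1$, which proves the first formula. For the
second, multiply \eqref{eq::expanded} by $u^n$, fix $\ell=\ell(\beta)$, and sum
a geometric series over each $\beta_i\geq1$.
\end{proof}

\section{Final Remarks}\label{sect::final}

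\subsection{Supports and Simplices}
The description of faces by supports goes back at least to Hille \cite{Hille}
for flow polytopes. For $\Flow_n(\ba)$ it is made explicit in
\cite[Sect.~2]{MMR}, where the dimension of a face is a sum over the rows of a
tableau. The increments $|J|-1$ and $0$ in the proof of
Lemma~\ref{lem::recurrence} correspond to the contribution of one row.

The polytopes $P_k(\ba)$ are not new either. For positive $\ba$ they are
affinely isomorphic to polytopes of \cite{MSW}, for the partition
$(n+k-2,\ldots,k,k-1)$. In that case only the first line of
\eqref{eq::recurrence} is used, and it gives the known product
$g_k(\ba)=[k]_q[k+1]_q\cdots[k+n-1]_q$. What the present proof adds is the
observation that when $a_n=0$, the simplex fiber collapses over a face that is
again a member of the family.

\subsection{Related Recursions}
Jel\'inek \cite{Jelinek} enumerates primitive Fishburn matrices, which encode
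the faces of $CRY_n$ that use every vertex, by a recursion that splits the last
column in two. Also, the weights $q^i-1$ and $q-q^i$ already occur as the
entries of a bidiagonal matrix in the proof of \cite[Thm.~4.4]{Dugan}. There
they are read off from the finished formulas for $CRY_n$.
Lemma~\ref{lem::recurrence} obtains them directly from the polytope, for every
non-negative netflow.

\begin{thebibliography}{99}

\bibitem{AK}
E.~Andresen and K.~Kjeldsen,
\emph{On certain subgraphs of a complete transitively directed graph},
Discrete Math. \textbf{14} (1976), 103--119.

\bibitem{CRY}
C.~S. Chan, D.~P. Robbins, and D.~S. Yuen,
\emph{On the volume of a certain polytope},
Experiment. Math. \textbf{9} (2000), 91--99.

\bibitem{Dugan}
W.~T. Dugan,
\emph{On the $f$-vectors of flow polytopes for the complete graph},
arXiv:2409.15519 (2024). Extended abstract in S\'em. Lothar. Combin.
\textbf{91B} (2024), Art.~101; journal version published online by Cambridge
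University Press, September 2025. All numbering and comparisons in this note
refer to the arXiv version.

\bibitem{Hille}
L.~Hille,
\emph{Quivers, cones and polytopes},
Linear Algebra Appl. \textbf{365} (2003), 215--237.

\bibitem{Jelinek}
V.~Jel\'inek,
\emph{Counting general and self-dual interval orders},
J. Combin. Theory Ser. A \textbf{119} (2012), 599--614.

\bibitem{MMR}
K.~M\'esz\'aros, A.~H. Morales, and B.~Rhoades,
\emph{The polytope of Tesler matrices},
Selecta Math. \textbf{23} (2017), 425--454.

\bibitem{MSW}
K.~M\'esz\'aros, C.~Simpson, and Z.~Wellner,
\emph{Flow polytopes of partitions},
Electron. J. Combin. \textbf{26} (2019), no.~1, Paper 1.47.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Theory of Linear and Integer Programming},
Wiley, Chichester, 1986.

\bibitem{Shyntas}
N.~Shyntas,
\emph{A combinatorial proof of the Chan--Robbins--Yuen volume formula},
arXiv:2610.19119 (2026).

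\bibitem{Zeilberger}
D.~Zeilberger,
\emph{Proof of a conjecture of Chan, Robbins, and Yuen},
Electron. Trans. Numer. Anal. \textbf{9} (1999), 147--148.

\end{thebibliography}

\end{document}
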